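\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}

\title[Smooth Euler-symmetric varieties]{A short proof of the classification of smooth Euler-symmetric varieties generated by one polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ding and Luo's classification of the smooth Euler-symmetric varieties generated by one polynomial. Homogeneity follows from a dimension count, and the polynomial need not be reduced.
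\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fu and Hwang \cite{FH} defined Euler-symmetric varieties as a quasi-homogeneous generalization of Hermitian symmetric spaces. We work over $\C$ and write $\PP V$ for the space of lines in $V$.

\begin{defn}
A nondegenerate projective variety $Z\subset\PP V$ is \emph{Euler-symmetric} if a general point $x\in Z$ is an isolated fixed point of some linear $\C^*$-action on $Z$ which acts on $T_xZ$ by scalars.
\end{defn}

By \cite{FH}, such a variety is encoded by its symbol system. This is a finite-dimensional graded space of polynomials which contains those of degree at most one and is closed under differentiation. We are concerned with the following case.

\begin{defn}\label{defMP}
Let $W$ be a vector space of dimension $m$ and let $0\neq P\in\Sym^rW^*$, $r\geq1$. Put $F^0=\C$ and $F^1=W^*$. For $2\leq j\leq r$, let $F^j$ be the span of the partial derivatives of $P$ of order $r-j$. As in \cite{DL}, the top piece $F^r$ is required to be $\C P$, so $m=1$ if $r=1$. Set
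\[
\F_P=F^0\oplus\cdots\oplus F^r\subset\C[W],\qquad V_P=\F_P^*.
\]
The variety $M_P\subset\PP V_P$ is the closure of $\{[\ev_w]\mid w\in W\}$, where $\ev_w(f)=f(w)$.
\end{defn}

For cubic $P$, the smoothness of $M_P$ was studied by Landsberg and Manivel \cite{LM07}; see also \cite{Cubic} for a recent direct treatment of that case. Ding and Luo \cite[Theorem 1.10]{DL} classified the smooth $M_P$ for reduced $P$ of any degree. Their theorem is the case $a_1=\cdots=a_k=1$ of the one we prove. For non-reduced $P$, they note in \cite[Remark 4.7]{DL} that the product decomposition persists, but do not determine the embedding.

\begin{thm}\label{mainthm}
Let $P$ be as in Definition \ref{defMP}, with $k$ distinct irreducible factors of multiplicities $a_1,\dots,a_k$. If $M_P$ is smooth, then it is homogeneous. More precisely, $M_P=X_1\times\cdots\times X_k$, embedded by the complete linear system of $\OO(a_1,\dots,a_k)$, where each $X_i$ belongs to the following list:
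\begin{enumerate}
\item Grassmannians $Gr(n,2n)$;
\item spinor varieties $\mathbb{S}_n$, $n$ even;
\item Lagrangian Grassmannians $\operatorname{LG}(n,2n)$;
\item smooth quadrics $\mathbb{Q}^n$, $n\geq3$;
\item the variety $E_7/P_7$ of dimension $27$.
\end{enumerate}
Conversely, for all $a_1,\dots,a_k\geq1$, every product of $k$ varieties from the list, embedded in this way, is projectively equivalent to some $M_P$ such that $P$ has $k$ distinct irreducible factors, of multiplicities $a_1,\dots,a_k$.
\end{thm}

Here $\OO(1)$ is the ample generator of the Picard group of a factor. The quadric $\mathbb{Q}^1$ appears as $Gr(1,2)$, and $\mathbb{Q}^2$ counts as two factors.

We keep from \cite{DL} the plan of constructing a second vector group action, centered at the terminal point $z=[0:\cdots:0:1]$. There it is obtained from the equality $\dim F^j=\dim F^{r-j}$ through a theorem of Ein and Niu on jet sheaves \cite[Theorem 3.3]{EN}. The factors are then identified using Legendre transforms, the Bia{\l}ynicki-Birula decomposition, Arzhantsev's theorem \cite{Arz}, and the dual defect of varieties of minimal rational tangents.

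Our proof uses none of these tools. Its new step is Proposition \ref{key}, which gets the second action from the fact that a polynomial of degree at most $j$ vanishing to order at least $j$ at a point is homogeneous about that point. The underlying linear algebra is that of opposite filtrations, familiar from Hodge theory. The list is then read off from the degrees of vector fields in two affine charts, using only textbook facts on flag varieties. The Lie theory in this last part is classical. Compare the Jordan--Lefschetz pairs of Looijenga and Lunts \cite[\S2]{LL}, the construction in \cite{LM02}, and the characterizations of the same list by $\C^*$-actions due to Occhetta, Romano, Sol\'a Conde and Wi\'sniewski and to Liu (see \cite[Theorems 1.1 and 1.2]{Liu}).

We prove homogeneity in \S\ref{sec:hom}, identify the homogeneous varieties that occur in \S\ref{sec:lie}, and deduce Theorem \ref{mainthm} in \S\ref{sec:proof}.

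\section{Smoothness and translations at the terminal point}\label{sec:hom}

Write $M=M_P$, $\F=\F_P$ and $d_j=\dim F^j$. Let $G$ be the identity component of the stabilizer of $M$ in $\operatorname{PGL}(V_P)$.

A nonzero $f\in\F$ is a linear form on $V_P$. The affine open set $M\cap\{f\neq0\}$ has coordinate ring $\C[\F/f]\subset\C(W)$, and its embedding in $\PP V_P$ is given by evaluating the functions in $\F/f$. Hence:
\begin{itemize}
\item[$(*)$] If a connected algebraic group acts on $M\cap\{f\neq0\}$ and preserves the space of functions $\F/f$, then it acts through elements of $G$.
\end{itemize}

We use two such charts. For $f=1$ we get $U_o=W$, with linear coordinates $w_1,\dots,w_m$ and origin $o$. By $(*)$, the translations and dilations of $W$ lie in $G$. For $f=P$ we get a chart $U_z$. It contains the terminal point $z$, at which $F^0,\dots,F^{r-1}$ all vanish, because $z=\lim_{t\to\infty}[\ev_{tw}]$ whenever $P(w)\neq0$.

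\emph{For the rest of this section, $M$ is smooth.} The first two lemmas are versions of \cite[Propositions 2.3 and 2.5]{DL}.

\begin{lem}\label{symm}
The space $\F$ is spanned by the translates of $P$, and $d_j=d_{r-j}$ for all $j$.
\end{lem}

\begin{proof}
Suppose that $\partial_vP=0$ for some $v\neq0$. Then $r\geq2$, and $\ev_{w+tv}=\ev_w+t\hat v$ with $\hat v=(0,v,0,\dots,0)$. So $M$ is a cone with vertex $[\hat v]$. A cone which is smooth at a vertex is a linear space. This is impossible, since $M$ is nondegenerate and $\dim\PP V_P>m$. Thus the first derivatives of $P$ span a space of dimension $m$.

View $\Sym W$ as the algebra of differential operators with constant coefficients. The pairing
\[
\Sym^jW\times\Sym^{r-j}W\to\C,\qquad (D,D')\mapsto DD'P,
\]
has left kernel $\{D\mid DP=0\}$ and right kernel $\{D'\mid D'P=0\}$. So the derivatives of orders $j$ and $r-j$ span spaces of the same dimension. In particular, those of order $r-1$ span $W^*$. Hence $F^j=\Sym^{r-j}W\cdot P$ for every $j$, and $d_j=d_{r-j}$. By Taylor's formula, the translates of $P$ have the same span as its derivatives of all orders.
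\end{proof}

Put
\[
y_i=\frac{\partial_iP}{P},\qquad E_j=F^{r-j}/P,\qquad E=E_0\oplus\cdots\oplus E_r=\F/P.
\]
By Lemma \ref{symm}, $\dim E_j=d_j$, and $y_1,\dots,y_m$ is a basis of $E_1$.

\begin{lem}\label{chart}
The map $y=(y_1,\dots,y_m)$ is an isomorphism $U_z\to\C^m$ sending $z$ to $0$. The elements of $E_j$ are homogeneous polynomials of degree $j$ in $y$.
\end{lem}

\begin{proof}
Grade the coordinate ring $R=\C[E]$ of $U_z$ by letting $R_j$ consist of the functions homogeneous of degree $-j$ in $w$. Then $E_j\subset R_j$, $R_0=\C$ and $R_1=E_1$, and $\m=R_{>0}$ is the ideal of $z$. Since $\m^2\subset R_{\geq2}$, the space $R_1$ injects into $\m/\m^2$. Both have dimension $m$, as $z$ is a smooth point. Hence $R_j\subset\m^2$ for $j\geq2$, and by induction on $j$ the $y_i$ generate $R$. They are algebraically independent because $\dim U_z=m$.
\end{proof}

\begin{prop}\label{key}
The subspace $E\subset\C[y_1,\dots,y_m]$ is invariant under all translations of $y$.
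\end{prop}

\begin{proof}
Take a point $p\in U_o\cap U_z$, with coordinates $w=a$ and $y=b$. For $0\leq j\leq r$, consider the two subspaces of $E$
\[
A=E_0\oplus\cdots\oplus E_j,\qquad
B=\Big\{\frac{f(w-a)}{P(w)}\ \Big|\ f\in F^j\oplus\cdots\oplus F^r\Big\}.
\]
We have
\[
\dim A+\dim B=(d_0+\cdots+d_j)+(d_j+\cdots+d_r)=\dim E+d_j,
\]
so $\dim(A\cap B)\geq d_j$.

An element of $A\cap B$ is a polynomial in $y$ of degree at most $j$ which vanishes to order at least $j$ at $p$. It therefore equals $h(y-b)$, where $h\in E_j$ is its part of degree $j$. Thus
\[
A\cap B\subset\{h(y-b)\mid h\in E_j\}.
\]
The right side has dimension $d_j$, so equality holds. Letting $j$ vary, we find that $h(y-b)\in E$ for all $h\in E$. This is a closed condition on $b$ and holds on the dense set $U_o\cap U_z$, so it holds for all $b\in\C^m$.
\end{proof}

\begin{cor}\label{homog}
The group $G$ acts transitively on $M$.
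\end{cor}

\begin{proof}
By Proposition \ref{key} and $(*)$, the translations of $U_z=\C^m$ lie in $G$, so $U_z\subset G\cdot z$. Let $p\in M$. The translates of $P$ span $\F=V_P^*$, so one of them is nonzero at $p$. This means that a translation of $W$ moves $p$ into $U_z$.
\end{proof}

\section{Short gradings and Hermitian symmetric spaces}\label{sec:lie}

We recall some standard facts (see \cite[Chapter IV]{Bor} and \cite[\S23.3]{Ful}). Consider a connected semisimple group with a maximal torus and a choice of simple roots. Let $\sigma$ be the negative of the longest element of the Weyl group; it permutes the simple roots of each simple factor. For a set $I$ of simple roots, let $Q_I$ be the standard parabolic subgroup whose Levi factor has the simple roots outside $I$, and let $Q_I^-$ be its opposite.

\begin{itemize}
\item[(a)] $Q_I$ is conjugate to $Q_J$ only if $I=J$, and $Q_I^-$ is conjugate to $Q_{\sigma I}$. The unipotent radical of $Q_I$ maps isomorphically onto an open subset of the flag variety of cosets of $Q_I^-$.
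\item[(b)] Let $\omega=\sum_{\beta\in I}a_\beta\omega_\beta$, where the $\omega_\beta$ are fundamental weights and all $a_\beta\geq1$. In the irreducible module $V_\omega$, the highest weight line has stabilizer $Q_I$. The lowest weight is $-\sigma\omega$, and its line has stabilizer $Q^-_{\sigma I}$. Both lines lie on the closed orbit in $\PP V_\omega$, which is embedded by the complete linear system of the line bundle attached to $\omega$. The line bundles attached to the $\omega_\beta$, $\beta\in I$, form a basis of its Picard group.
\end{itemize}

\begin{defn}
A simple root $\beta$ of a simple Lie algebra is of \emph{tube type} if it has coefficient $1$ in the highest root and $\sigma\beta=\beta$.
\end{defn}

By \cite[Planches]{Bou}, the simple roots with coefficient $1$ are: all those of $A_n$; $\alpha_1$ in $B_n$; $\alpha_n$ in $C_n$; $\alpha_1,\alpha_{n-1},\alpha_n$ in $D_n$; $\alpha_1,\alpha_6$ in $E_6$; and $\alpha_7$ in $E_7$. The involution $\sigma$ is the flip of the diagram for $A_n$, for $D_n$ with $n$ odd, and for $E_6$, and it is trivial otherwise. So the roots of tube type are, up to diagram symmetry,
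\[
(A_{2n-1},\alpha_n),\quad (D_{2n},\alpha_{2n}),\quad (C_n,\alpha_n),\quad (B_n,\alpha_1),\quad (D_n,\alpha_1),\quad (E_7,\alpha_7).
\]
Their flag varieties are exactly the varieties listed in Theorem \ref{mainthm}.

\begin{prop}\label{list}
If $M_P$ is smooth, then it is a product of varieties from the list, embedded by a complete linear system.
\end{prop}

\begin{proof}
The group $G$ acts faithfully on $M$, since $M$ is irreducible and nondegenerate. Its radical has a fixed point by Borel's theorem. Being normal, the radical then fixes every point, by Corollary \ref{homog}. So $G$ is semisimple.

Regard $\g=\operatorname{Lie}G$ as a space of vector fields on $M$, graded by the weights of the dilations. These act by $w\mapsto tw$ on $U_o$ and by $y\mapsto t^{-1}y$ on $U_z$. The coefficients of a field in $\g_j$ are therefore homogeneous polynomials of degree $1-j$ in the chart $U_o$, and of degree $1+j$ in the chart $U_z$. It follows that
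\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,
\]
and that the stabilizers of $z$ and $o$ have Lie algebras $\g_0\oplus\g_1$ and $\g_{-1}\oplus\g_0$ respectively.

Choose a maximal torus containing the dilations, and simple roots of nonnegative degree. No simple ideal of $\g$ lies in $\g_0$, because an ideal which vanishes at $z$ vanishes everywhere. So the highest root of each simple ideal has degree $1$. Hence the $i$-th simple ideal has exactly one simple root $\beta_i$ of positive degree, and $\beta_i$ has coefficient $1$ in the highest root. With $I=\{\beta_i\}_i$, the stabilizers of $z$ and $o$ are $Q_I$ and $Q_I^-$. They are conjugate by Corollary \ref{homog}, so $\sigma I=I$ by (a). Thus every $\beta_i$ is of tube type, and $M=G/Q_I$ is a product of varieties from the list.

Finally, the simply connected cover of $G$ acts linearly on $V_P$, and $z$ is a highest weight line. The irreducible submodule it generates contains the cone over $G\cdot z=M$, so it is all of $V_P$. By (b), the linear system is complete.
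\end{proof}

\begin{prop}\label{converse}
For each variety $X_i$ in the list there is an irreducible homogeneous polynomial $P_i$ on a vector space $W_i$ with the following property. The product $X=X_1\times\cdots\times X_k$, embedded by the complete linear system of $\OO(a_1,\dots,a_k)$ with all $a_i\geq1$, is projectively equivalent to $M_P$, where
\[
P=P_1^{a_1}\cdots P_k^{a_k}\quad\text{on}\quad W_1\oplus\cdots\oplus W_k.
\]
\end{prop}

\begin{proof}
Let $X_i$ correspond to the root $\beta_i$ of tube type, and let $\g$ be the sum of the $k$ simple Lie algebras. Let $H$ be the element of the Cartan subalgebra on which the $\beta_i$ take the value $1$ and the other simple roots vanish. It defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, and $W=\g_1$ is abelian.

By (b), $X$ is the closed orbit in $\PP V$, where $V=V_\omega$ and $\omega=\sum a_i\omega_{\beta_i}$. Since $\sigma\omega=\omega$, both $V$ and $V^*$ have lowest weight $-\omega$. Take lowest weight vectors $v\in V$ and $\xi\in V^*$. Both lines have stabilizer $\g_{-1}\oplus\g_0$. So $w\mapsto[e^wv]$ identifies $W$ with an open subset of $X$, by (a), and $V^*=\Sym W\cdot\xi$, by the Poincar\'e--Birkhoff--Witt theorem. Define
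\[
\rho:V^*\to\C[W],\qquad \rho(\eta)(w)=\eta(e^wv),\qquad\text{and put } P=\rho(\xi).
\]
The map $\rho$ is injective because $X$ is nondegenerate. The vector $w^jv$ has $H$-weight $j-\omega(H)$, and $\xi$ kills all $H$-weights except $\omega(H)$. So $P$ is homogeneous, of degree $2\omega(H)$.

For $u\in W$ we have $\rho(u\eta)=-\partial_u\rho(\eta)$. Hence $\rho(V^*)$ is the span of the derivatives of $P$ of all orders, and in particular it is graded. Its part of degree one consists of the forms $w\mapsto\eta(wv)$, and these fill $W^*$ because $w\mapsto wv$ is injective. Thus $\rho(V^*)=\F_P$, and $\rho$ identifies $X$ with $M_P$.

Applying this to $(X_i,\OO(1))$ gives $V_i,W_i,v_i,\xi_i$ and a nonconstant polynomial $P_i$. The hyperplane section of $X_i$ defined by $\xi_i$ is reduced and irreducible, since its class generates $\operatorname{Pic}X_i\cong\mathbb{Z}$. Its equation on the open set $W_i$ is $P_i$, so $P_i$ is irreducible.

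In general, $V$ is the submodule of $\bigotimes V_i^{\otimes a_i}$ generated by $v=\bigotimes v_i^{\otimes a_i}$, and we may take for $\xi$ the restriction of $\bigotimes\xi_i^{\otimes a_i}$. Then $P=\prod P_i^{a_i}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

\begin{proof}
The converse is Proposition \ref{converse}; the $P_i$ are distinct because they involve disjoint sets of variables.

Now let $M_P$ be smooth. It is homogeneous by Corollary \ref{homog}. By Proposition \ref{list}, it is a product $X_1\times\cdots\times X_l$ of varieties from the list, embedded by the complete linear system of some $\OO(b_1,\dots,b_l)$ with all $b_i\geq1$. By Proposition \ref{converse}, there is a projective equivalence $\phi:M_P\to M_{P'}$ with $P'=P_1^{b_1}\cdots P_l^{b_l}$. By homogeneity we may assume that $\phi$ sends the origin $o$ to the origin $o'$ of $M_{P'}$.

The hyperplane section of $M_P$ defined by $P$ is the only one of maximal multiplicity at $o$, and likewise for $P'$ at $o'$. Hence $P=u\cdot(P'\circ\phi)$ near $o$, for some unit $u$. Comparing terms of lowest degree gives
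\[
P=u(o)\cdot(P'\circ d\phi_o).
\]
So $P$ and $P'$ agree up to a scalar and a linear change of variables. Therefore $l=k$ and, after reordering, $b_i=a_i$ for all $i$.
\end{proof}

\begin{rem}
The theorem includes the Veronese re-embeddings. For example, the $a$-th power of the determinant on $n\times n$ matrices gives $Gr(n,2n)$ embedded by $\OO(a)$.
\end{rem}

\end{document}
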